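\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip\labelsep{\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Existence, stability and delay limits of symmetry-broken one-colour and
two-colour states in mutually coupled single-mode lasers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an analytical theory of the symmetry-broken states of two identical,
mutually coupled semiconductor lasers with a large ratio of carrier to photon
lifetime. For instantaneous coupling we prove that some coupling strength and
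phase support a stable symmetry-broken one-colour state if and only if
$\alpha^2(3-4P^2)>(1+2P)^2$, where $\alpha$ is the linewidth enhancement factor
and $P$ the pump. Beyond a finite delay all such states are unstable, and this
delay is of order $1/P$ for weak pumping. Two-colour states are constructed as
exact solutions of the delay equations, with an explicit stability criterion at
any delay. Unlike the one-colour states, symmetry-broken two-colour states can be
stable at every sufficiently long delay. At zero delay their regions of existence
and stability are obtained in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Two identical semiconductor lasers which inject light into each other need not
behave identically. At long distances they show leader-laggard
dynamics~\cite{HEI01}, and at shorter ones frequency locking and regular
pulsations~\cite{WUE05}. Their locked states were analysed by Yanchuk, Schneider
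and Recke for instantaneous coupling~\cite{YAN04}, and by Erzgr\"aber, Krauskopf
and Lenstra for finite delay~\cite{ERZ06}. Rogister and Garc\'ia-Ojalvo observed
asymmetric beating states and approximated them by a two-frequency
ansatz~\cite{ROG03}.

Clerkin, O'Brien and Amann~\cite{CLE14} found that closely coupled lasers have
\emph{stable} symmetry-broken one-colour and two-colour states, and proposed them
as optical memory states. Their evidence for stability is numerical and concerns
one set of laser parameters. Seifikar, Amann and Peters extended the bifurcation
and frequency analysis to finite delay~\cite{SEI17,SEI18}. Asymmetric locked
states have also been studied for evanescently coupled lasers~\cite{KOM17,KOM18}
and for Stuart--Landau oscillators~\cite{ROE18}. To our knowledge it has remained
open which lasers admit the stable states of~\cite{CLE14}, how far apart the
lasers may be, and what decides the stability of a two-colour state.

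Here we treat these questions in the limit of slow carriers. We find a necessary
and sufficient condition on the laser parameters for stable symmetry-broken
one-colour states at zero delay. We then show that the two kinds of state respond
differently to delay. The one-colour states are all unstable beyond a finite
delay, whatever the coupling, whereas stable two-colour states exist at all
sufficiently long delays. At zero delay we also obtain formulas for the boundaries
of the two-colour region, which were traced by continuation in~\cite{CLE14}.

Several ingredients are borrowed. Prescribing a locked state and solving for the
parameters is the approach of~\cite{KOM17}. Invariant manifold reductions for
lasers with slow carriers are due to Turaev, Wolfrum and
Sieber~\cite{TUR01,WOL02,SIE13}. Mode beating in a single laser with feedback was
treated asymptotically in~\cite{ERN00,WOL02}, and the coupling of two modes by
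carrier pulsations is the Bogatov effect~\cite{BOG75}. All proofs are given in the
appendices. The few numbers we quote are values of closed formulas, and no
simulation is used.

\section{Rate Equation Model}

We use the dimensionless model of~\cite{CLE14},
\begin{equation}\label{eq:model}
\begin{aligned}
\dot E_j&=(1+i\alpha)N_jE_j+\kappa e^{-iC_p}E_{3-j}(t-\tau),\\
T\dot N_j&=P-N_j-(1+2N_j)|E_j|^2,\qquad j=1,2,
\end{aligned}
\end{equation}
for the fields $E_j$ and inversions $N_j$. The linewidth enhancement factor
$\alpha$, pump $P$, coupling strength $\kappa$ and lifetime ratio $T$ are
positive, $C_p$ is the coupling phase and $\tau\ge0$ is the delay. The equations
are invariant under a common phase shift of the fields ($S^1$) and under exchange
of the lasers ($\mathbb Z_2$). We abbreviate
\[
\ha=1+i\alpha,\quad A=1+\alpha^2,\quad Y=1+2P,\quad
S=\frac{N_1+N_2}2,\quad D=\frac{N_1-N_2}2 .
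\]

For constant inversions the field equations have a solution $ve^{\lambda t}$ if
and only if
\begin{equation}\label{eq:opt}
(\lambda-\ha N_1)(\lambda-\ha N_2)=\kappa^2e^{-2iC_p-2\lambda\tau}.
\end{equation}
We call these $\lambda$ the \emph{optical roots}. For an imaginary root $i\omega$
put $k_j=i\omega-\ha N_j$ and $k=(k_1+k_2)/2$. The mode satisfies
$k_jv_j=\kappa e^{-i(C_p+\omega\tau)}v_{3-j}$, so that
\begin{equation}\label{eq:ratio}
|v_2|^2/|v_1|^2=|k_1|/|k_2| .
\end{equation}
A mean intensity $X_j$ balances the pump of laser $j$ when
\begin{equation}\label{eq:bal}
N_j=(P-X_j)/\gamma_j,\qquad \gamma_j=1+2X_j=Y/(1+2N_j).
\end{equation}

\emph{Stable} means exponentially stable up to phase and time shifts, and
\emph{unstable} means that the linearisation has an exponentially growing
solution. A statement holds \emph{for large $T$} if it holds for all $T>T_0$,
where $T_0$ may depend on the state and on all other parameters. In this limit any
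fixed delay is short compared with the relaxation oscillation period, although it
may be long compared with the photon lifetime.

\section{One-Colour States}\label{sec:one}

A one-colour state has constant inversions and $E_j=v_je^{i\omega t}$. It does not
depend on $T$. It is symmetry-broken if the intensities $X_j=|v_j|^2$ differ, and
we label the lasers so that $0<X_1<X_2$. With $N_j$ from \eqref{eq:bal}, define
\[
R=X_1+X_2,\quad \Pi=X_1X_2,\quad \rho=\frac{X_2-X_1}R,\quad
w=\frac D\rho=\frac{YR}{2\gamma_1\gamma_2},\quad h=1+\frac{2\Pi}R,
\]
and replace the frequency by $\sigma=AS-\alpha\omega$. The first result is exact
for all $T$ and $\tau$.

\begin{theorem}\label{th:exact}
The data $(X_1,X_2,\omega)$ belong to a one-colour state for some $(\kappa,C_p)$
if and only if
\begin{equation}\label{eq:quad}
(\sigma-\alpha^2w)(\sigma-\alpha^2\rho^2w)=2\sigma S-AS^2-\alpha^2D^2 .
\end{equation}
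In that case $\sigma>0$ and $\kappa^2e^{-2i(C_p+\omega\tau)}=k_1k_2$. The state is
unstable for every $T$ if $\Xi<\tau\Upsilon$, where
\begin{equation}\label{eq:XiUps}
\begin{aligned}
\Xi&=4\sigma h-A(P+2\Pi),\\
\Upsilon&=4\sigma^2h-4A\sigma w\,(h^2-\Pi/R^2)+A^2Yw\,(h-1).
\end{aligned}
\end{equation}
It is unstable for large $T$ if an optical root has positive real part.
\end{theorem}

The proof is in Appendix~\ref{ap:exact}. These two instability mechanisms decide
which lasers can break the symmetry while remaining stably locked
(Appendix~\ref{ap:thr}).

\begin{theorem}\label{th:thr}
Let $\tau=0$. If
\begin{equation}\label{eq:thr}
\alpha^2(3-4P^2)>(1+2P)^2,
\end{equation}
then on a non-empty open set of $(\kappa,C_p)$ there is a pair of symmetry-broken
one-colour states which are stable for large $T$. If \eqref{eq:thr} fails, every
symmetry-broken one-colour state, at every $(\kappa,C_p)$, is unstable for large
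$T$.
\end{theorem}

In particular $\alpha>1/\sqrt3$ and $P<\sqrt3/2$ are necessary. The values used
in~\cite{CLE14} are $\alpha=2.6$ and $P=0.23$. At this $\alpha$ the largest
admissible pump is $P\approx0.73$, and at this $P$ the smallest admissible
$\alpha$ is about $0.87$.

The same two mechanisms limit the distance between the lasers
(Appendix~\ref{ap:delay}).

\begin{theorem}\label{th:delay}
For each $\alpha$ there is a constant $c_+(\alpha)$ with the following property.
If $\tau>c_+(\alpha)(1+2P)/P$, then every symmetry-broken one-colour state, at
every $(\kappa,C_p)$, is unstable for large $T$.

The order $1/P$ is sharp. If $\alpha>1/\sqrt3$, there are
$c_-(\alpha),P_0(\alpha)>0$ such that for $P<P_0$ and $0\le\tau\le c_-/P$ some
$(\kappa,C_p)$ supports a symmetry-broken one-colour state which is stable for
large $T$.
\end{theorem}

We do not compute $c_\pm$. For an individual state with $\Upsilon>0$, however,
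Theorem~\ref{th:exact} gives the explicit bound $\tau\le\Xi/\Upsilon$. The stable
states constructed for Theorem~\ref{th:thr} lie near $X_1=X_2=P$,
$\sigma=\alpha^2P/Y$. There $\Xi/\Upsilon\approx1.2$ for the lasers
of~\cite{CLE14}, which corresponds to a separation of about $0.37$~mm.

\section{Two-Colour States}\label{sec:two}

The ansatz of~\cite{ROG03,CLE14} has constant inversions and
\begin{equation}\label{eq:ansatz}
E_j=v_{j+}e^{i\omega_+t}+v_{j-}e^{i\omega_-t},\qquad \nu=\omega_+-\omega_->0 .
\end{equation}
We call it a \emph{skeleton} if both terms are non-zero solutions of the field
equations and the intensities $X_{j\pm}=|v_{j\pm}|^2$ satisfy \eqref{eq:bal} with
$X_j=X_{j+}+X_{j-}$. It is symmetry-broken if $N_1\ne N_2$.

A skeleton does not solve \eqref{eq:model}, because the beating drives the
inversions. We say that it \emph{generates a two-colour state} if, for large $T$,
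there is an exact solution which is periodic up to a phase shift, has period
$2\pi/\nu+O(1/T)$, and differs from \eqref{eq:ansatz} by $O(1/T)$ over one period.
Its stability will be decided by four numbers $a_1,\dots,a_4$ through
\begin{equation}\label{eq:RH}
a_1>0,\qquad a_3>0,\qquad a_4>0,\qquad
\mathcal H:=a_1a_2a_3-a_3^2-a_1^2a_4>0 .
\end{equation}

At zero delay everything is elementary. For $1<\alpha\tan C_p<\infty$ put
\begin{equation}\label{eq:pq}
p=\frac{\alpha\tan C_p}{\alpha\tan C_p-1},\quad
q=\frac{\alpha}{\alpha+\tan C_p},\quad r=\sqrt{\frac qp},\quad
d=\kappa\sqrt{\frac{2\sin2C_p}{\alpha}},\quad s=\frac{2P+d^2}{Y}.
\end{equation}

\begin{theorem}\label{th:zero}
Let $\tau=0$. A symmetry-broken skeleton exists if and only if
\begin{equation}\label{eq:exist}
1<\alpha\tan C_p<\infty\quad\text{and}\quad
d<d_H:=\frac{4Pr}{Y+\sqrt{Y^2-8Pr^2}} .
\end{equation}
It is unique up to the phases of the colours and exchange of the lasers. With
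$\gamma=Y/(1-d^2)$ and $J_\pm=\gamma(s\mp d/r)/2$ it is given by
\begin{equation}\label{eq:skel}
N_1=-N_2=\frac d2,\quad \omega_\pm=\pm\frac{\alpha d}{2\sqrt{pq}},\quad
X_{1\pm}=\frac{1\pm r}2J_\pm,\quad X_{2\pm}=\frac{1\mp r}2J_\pm .
\end{equation}
It generates a two-colour state. For large $T$ this state is stable if
\begin{equation}\label{eq:a0}
\begin{aligned}
a_1&=2-p+qs+(1-s)(1-\alpha^{-2})pq,\\
a_2&=s(1+2q)-d^2(1+2p),\\
a_3&=s(1+d^2)(1+2q)-2d^2(1+2p)-s(1-d^2)(p-q)\\
&\qquad+\tfrac12(1+\alpha^{-2})(p-q)(qs^2-pd^2),\\
a_4&=2(1-d^2)(qs^2-pd^2)
\end{aligned}
\end{equation}
satisfy \eqref{eq:RH}, and unstable if one of the four quantities in
\eqref{eq:RH} is negative.
\end{theorem}

The derivation is in Appendix~\ref{ap:zero}. The next theorem, proved in
Appendix~\ref{ap:long}, shows that Theorem~\ref{th:delay} has no analogue for two
colours.

\begin{theorem}\label{th:long}
Let $\tau>0$, and assume that $\tau\ge5(1+\alpha^2)(1+2P)/P$, or
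$\tau\le2/\alpha^2$, or $\alpha\le2$. Then on a non-empty open set of
$(\kappa,C_p)$ a pair of symmetry-broken two-colour states exists and is stable
for large $T$.
\end{theorem}

Thus bi-stability between mirror-image two-colour states occurs for every $\alpha$
and $P$, including those excluded by \eqref{eq:thr}. For $\alpha\le2$ it occurs at
every positive delay.

\section{Reduced System}\label{sec:red}

All our assertions of stability rest on one criterion, which holds at any delay.
Consider a one-colour state or a skeleton, symmetric or not, and index its colours
by $m$. For each colour define
\begin{equation}\label{eq:Delta}
\Delta(\lambda)=\begin{pmatrix}\lambda+k_1&-k_1e^{-\lambda\tau}\\
-k_2e^{-\lambda\tau}&\lambda+k_2\end{pmatrix},\qquad
\chi=\det\Delta,\qquad L=\chi'(0)=k_1+k_2+2\tau k_1k_2 .
\end{equation}
The zeros of $\chi$ are the optical roots shifted by $-i\omega$. If $L\ne0$, then
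with $\one=(1,1)^{\mathsf T}$
\begin{equation}\label{eq:Laurent}
\ha\Delta(\lambda)^{-1}=\frac{\one\Lambda}{\lambda}+H+\lambda H'+\dots,
\end{equation}
where
\[
\Lambda=\frac{\ha}L(k_2,k_1),\qquad
H=\frac1L\left[\ha\begin{pmatrix}1&-\tau k_1\\-\tau k_2&1\end{pmatrix}
-(1-2\tau^2k_1k_2)\one\Lambda\right].
\]
Let $G$ have the rows $2\re\Lambda_m$, and let $B$ have the entries
$B_{jm}=(1+2N_j)X_{jm}$ and the columns $B_m$. The matrix $G$ describes how the
inversions change the modal gains, and $B$ how the modes deplete the inversions.
Put
\begin{equation}\label{eq:MG}
M=BG,\qquad
\Gamma=\diag(\gamma_1,\gamma_2)+2\sum_m\diag(B_{1m},B_{2m})\re H_m,\qquad
Z_{\pm\mp}=2\Lambda_\pm B_\mp,
\end{equation}
and
\begin{equation}\label{eq:a}
a_1=\tr\Gamma,\quad a_2=\tr M,\quad
a_3=\tr M\tr\Gamma-\tr(M\Gamma)-\frac{\im(Z_{+-}\overline{Z_{-+}})}{\nu},\quad
a_4=\det M .
\end{equation}
The last term of $a_3$ is due to the carrier pulsations, and is omitted for one
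colour.

\begin{theorem}\label{th:crit}
Suppose that the optical roots $i\omega_m$ are simple and that all other optical
roots have negative real part.

(i) For large $T$, a one-colour state is stable if $a_1$, $a_3$ and $a_1a_2-a_3$
are positive, and unstable if one of them is negative.

(ii) A skeleton with $a_4\ne0$ generates a two-colour state. For large $T$ this
state is stable if \eqref{eq:RH} holds, and unstable if one of the four quantities
in \eqref{eq:RH} is negative.
\end{theorem}

The proof is in Appendix~\ref{ap:crit}. The pulsations neglected in
\eqref{eq:ansatz} are only of size $1/T$, but so is the damping of the relaxation
oscillations. They therefore enter the criterion at leading order.

\section{Bifurcation Diagram}

Theorem~\ref{th:zero} gives the large-$T$ form of the two-colour part of the
$(C_p,\kappa)$ diagram of~\cite{CLE14}. On the curve $d=d_H$ the power $J_+$
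vanishes, and the skeleton becomes a symmetry-broken one-colour state. This curve
corresponds to the Hopf line of those states. As $C_p\to\pi/2$ it ends at
$\kappa=\alpha P/(1+2P)$, which is the pitchfork Hopf point PH1 located
in~\cite{CLE14}. Inside the region \eqref{eq:exist} we have $a_4>0$, so stability
can only be lost through a complex pair, on $\mathcal H=0$. This curve corresponds
to the torus line, and its end point $a_3=a_4=0$ to the saddle-node Hopf point.

For $\alpha=2.6$, $P=0.23$ and $\kappa=0.1$, Eqs.~\eqref{eq:a0} give
\begin{center}
\begin{tabular}{c|rrrr|l}
$C_p$&$a_1$&$a_2$&$a_3$&$a_4$&\\\hline
$0.15\pi$&$0.166$&$0.796$&$-0.173$&$0.119$&unstable\\
$0.18\pi$&$0.901$&$0.792$&$0.269$&$0.128$&stable\\
$0.35\pi$&$1.349$&$0.662$&$0.450$&$0.100$&stable
\end{tabular}
\end{center}
The last row is the operating point of the first memory element of~\cite{CLE14}.
There \eqref{eq:skel} gives a beat frequency of $38$~GHz and a contrast
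$(1+r)/(1-r)\approx5.2$ between the two memory states. The values reported
in~\cite{CLE14}, for $T=392$ and $\tau=0.2$, are $40$~GHz and a factor above four.

The criterion also predicts an instability at weak coupling. Let $\alpha>1$ and
$\tan C_p=\alpha$, so that $q=1/2$. As $d\to0$ we have $a_2\to2s$ and
$a_4\to s^2$, so the two relaxation frequencies merge, and
\[
\mathcal H\to-(a_3-sa_1)^2=-\left[\tfrac14(1+\alpha^{-2})(p-\tfrac12)s^2\right]^2<0 .
\]
On this line the state is therefore unstable for small $\kappa$ and large $T$. The
bracket comes entirely from the carrier pulsations.

\section{Conclusion}

For slow carriers and instantaneous coupling, stable symmetry-broken one-colour
states occur exactly under condition \eqref{eq:thr}. They require closely spaced
lasers, while stable symmetry-broken two-colour states also exist at long delays.
The stability of both kinds is decided by the coefficients \eqref{eq:a}, which are
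elementary functions of the parameters for two-colour states at zero delay.

We have not estimated $T_0$, so the comparison with $T=392$ is a consistency check
and not a proof of stability at that value. We have not determined whether the
bifurcations on the stability boundaries are supercritical. For $\alpha>2$,
Theorem~\ref{th:long} leaves out a bounded interval of delays, where
Theorem~\ref{th:crit} still applies to any given skeleton.

\appendix

\section{Characteristic function of one-colour states}\label{ap:exact}

We prove Theorem~\ref{th:exact}. Auxiliary symbols are local to each appendix.

Since $k_{1,2}=k\mp\ha D$ and $\re(\ha\bar k)=-\sigma$, we have
$|k_{1,2}|^2=|k|^2+AD^2\pm2D\sigma$. Condition \eqref{eq:ratio} reads
$|k_1|/|k_2|=(1+\rho)/(1-\rho)$. As $D=\rho w$, it is equivalent to
\begin{equation}\label{eq:kabs}
|k_{1,2}|^2=\sigma w(1\pm\rho)^2,\qquad\text{that is}\qquad
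|k|^2+AD^2=\sigma w(1+\rho^2).
\end{equation}
This forces $\sigma>0$. Inserting $|k|^2=S^2+(\sigma-S)^2/\alpha^2$ gives
\eqref{eq:quad}. Conversely, \eqref{eq:kabs} implies $k_1k_2\neq0$, so
\eqref{eq:opt} at $\lambda=i\omega$ can be solved for $(\kappa,C_p)$. The resulting
mode has the required intensity ratio.

Now write $E_j=v_je^{i\omega t}(1+e_j)$ and perturb $N_j$ by $n_j$. The linearised
equations are $\Delta(\partial_t)e=\ha n$ and
$c_j(\partial_t)n_j+e_j+\bar e_j=0$, where
$c_j(\lambda)=(T\lambda+\gamma_j)/(P-N_j)$. Their characteristic function is the
entire function
\begin{equation}\label{eq:Dchar}
\mathcal D=\chi\chi^*\det\left[\diag(c_1,c_2)+\ha\Delta^{-1}+(\ha\Delta^{-1})^*\right],
\end{equation}
where $f^*(\lambda)=\overline{f(\bar\lambda)}$ entrywise. As $T\to\infty$,
$T^{-2}\mathcal D$ converges locally uniformly to a positive multiple of
$\lambda^2\chi\chi^*$. The last assertion of the theorem follows from Hurwitz's
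theorem.

For real $\lambda$, expanding the determinant gives
\[
\mathcal D=c_1c_2|\chi|^2
+2\re\{\ha\bar\chi\,[c_1(\lambda+k_1)+c_2(\lambda+k_2)+\ha]\}
+2A\re[(\lambda+k_1)(\lambda+\bar k_2)-k_1\bar k_2e^{-2\lambda\tau}] .
\]
Hence $\mathcal D(0)=0$, and $\mathcal D\to+\infty$ as $\lambda\to+\infty$. From
now on let $c_j=c_j(0)=\gamma_j^2/(YX_j)$, and put
$\sigma_{1,2}=-\re(\ha\bar k_{1,2})=\sigma\pm AD$. We differentiate at $\lambda=0$
and use
\begin{gather*}
\re[\ha k_{1,2}(\bar k_1+\bar k_2)]=2|k_{1,2}|^2\mp2ADN_{1,2},\qquad
\re(\ha^2\bar k_j)+A\re k_j=-2\sigma_j,\\
\re(\ha^2\bar k_1\bar k_2)+A\re(k_1\bar k_2)=2\sigma_1\sigma_2 .
\end{gather*}
The result is
\[
\tfrac14\mathcal D'(0)=c_1|k_1|^2+c_2|k_2|^2-2\sigma-AD(c_1N_1-c_2N_2)
-\tau\left[c_1|k_1|^2\sigma_2+c_2|k_2|^2\sigma_1-2\sigma_1\sigma_2\right].
\]
By \eqref{eq:kabs},
$c_j|k_j|^2=2\sigma X_{3-j}^3\gamma_j^2/(R\Pi\gamma_1\gamma_2)$. By
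\eqref{eq:bal}, $Yc_jN_j=P/X_j+2P-1-2X_j$. With
$\Theta=(X_2-X_1)^2/(\Pi\gamma_1\gamma_2)>0$ these give
\begin{align*}
c_1|k_1|^2+c_2|k_2|^2-2\sigma&=2\sigma h\Theta,&
D(c_1N_1-c_2N_2)&=\tfrac12(P+2\Pi)\Theta,\\
D(c_1|k_1|^2-c_2|k_2|^2)&=2\sigma w(h^2-\Pi/R^2)\Theta,&
D^2&=\tfrac14Yw(h-1)\Theta .
\end{align*}
Therefore $\mathcal D'(0)=2\Theta(\Xi-\tau\Upsilon)$. If this is negative,
$\mathcal D$ has a positive zero. This completes the proof.

We record one consequence. If $L\ne0$, multiplying the matrix in \eqref{eq:Dchar}
from the left by $\diag(P-N_j)$ gives $M/\lambda+\Gamma+O(\lambda)$, and
$\det M=0$ for one colour. Hence
\begin{equation}\label{eq:a3one}
a_3=2(P-N_1)(P-N_2)\,\Theta\,(\Xi-\tau\Upsilon)/|L|^2 .
\end{equation}

\section{Normal form and stability criterion}\label{ap:crit}

We prove Theorem~\ref{th:crit}. Let $\epsilon=T^{-1/2}$ and
$\mathcal E=\epsilon E$, and write $N_j^c$ for the constant inversions of the given
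state or skeleton. The field equations keep their form, and
\[
\dot N_j=\epsilon^2(P-N_j)-(1+2N_j)|\mathcal E_j|^2,\qquad\dot\epsilon=0 .
\]
This smooth retarded equation has the equilibrium
$(\mathcal E,N,\epsilon)=(0,N^c,0)$. Its centre subspace has the coordinates
$z_m\in\mathbb C$ (one for each colour), $n\in\mathbb R^2$ and $\epsilon$. The rest
of the spectrum is stable.

We use the centre manifold theorem for equivariant retarded
equations~\cite{HAL93,FAR95,GUO13}. It provides a local $S^1$-invariant manifold,
of any prescribed finite smoothness, which contains all solutions staying near the
equilibrium for all times and attracts exponentially with asymptotic phase. The
Taylor expansions of the manifold and of its vector field are obtained by solving
the invariance equation order by order.

\subsection*{Cubic normal form}

We treat two colours. For one colour the terms containing $\nu$ are absent. We seek
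\begin{align*}
N_j&=N_j^c+n_j+(1+2N_j^c)\left[\frac i\nu v_{j+}\bar v_{j-}z_+\bar z_-
+\text{c.c.}\right]+\dots,\\
\mathcal E_j&=\sum_mv_{jm}z_m\left[1+(H_mn)_j+(W_m)_j\right]+\dots,\\
\dot z_m&=z_m(i\omega_m+\Lambda_mn+g_m),\qquad \dot n=f_2+f_3 .
\end{align*}
Here $W_m,g_m,f_2$ are quadratic and $f_3$ is cubic in $(z,\bar z,n,\epsilon)$, and
they depend on $z$ only through $|z_\pm|^2$. The dots denote cubic terms which
oscillate with frequencies $\pm\nu$ in $N$ and $2\omega_\pm-\omega_\mp$ in
$\mathcal E$. These absorb the forcing at those frequencies, because $\nu\ne0$ and
$i(2\omega_\pm-\omega_\mp)$ are not optical roots. They affect the other equations
only at fourth order.

The square bracket in $N_j$ cancels the quadratic beat term of the carrier
equation. The non-oscillating terms of that equation give
\begin{equation}\label{eq:nfn}
\dot n_j=\epsilon^2(P-N_j^c-n_j)
-\sum_m|z_m|^2\left[B_{jm}+2X_{jm}n_j+2B_{jm}\re(H_mn)_j\right]+O_4 ,
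\end{equation}
where $O_4$ denotes a remainder of fourth order.

In the field equations we collect the terms proportional to $v_{jm}z_m$. Write
$\Delta=\Delta_0+\lambda\Delta_1+\lambda^2\Delta_2+\dots$ and drop the index $m$.
The first and second orders are
\begin{align*}
\Delta_0Hn+\Delta_1\one\Lambda n&=\ha n,\\
\Delta_0W+\Delta_1(\one g+Hf_2)+\Delta_2\one\Lambda f_2&=\ha\,[\beta+Q(n)] .
\end{align*}
The vector $Q(n)$ collects the remaining terms quadratic in $n$. The vector
$\beta_\pm=\pm iB_\mp|z_\mp|^2/\nu$ arises from the product of the beat term in $N$
with the other colour. Multiplying \eqref{eq:Laurent} by $\Delta$ yields
\[
\Delta_0H+\Delta_1\one\Lambda=\ha I,\qquad
\Delta_0H'+\Delta_1H+\Delta_2\one\Lambda=0 .
\]
So the first order holds, and the second is solved by $g=\Lambda(\beta+Q)$ and
$W=H(\beta+Q)+H'f_2$. Thus
\begin{equation}\label{eq:nfz}
\dot z_\pm=z_\pm\left[i\omega_\pm+\Lambda_\pm n
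\pm\frac{i}{2\nu}Z_{\pm\mp}|z_\mp|^2+\Lambda_\pm Q_\pm(n)\right]+O_4 .
\end{equation}

\subsection*{Existence}

Set $|z_m|^2=\epsilon^2e^{x_m}$, $n=\epsilon y$ and
$\varphi=\arg z_+-\arg z_-$. Since $\sum_mB_{jm}=P-N_j^c$,
Eqs.~\eqref{eq:nfn} and \eqref{eq:nfz} become
\begin{equation}\label{eq:xy}
\begin{aligned}
\dot x&=\epsilon Gy+\epsilon^2[\tilde Q(y)-Ce^x]+O(\epsilon^3),\\
\dot y&=\epsilon B(\one-e^x)-\epsilon^2\Gamma(x)y+O(\epsilon^3),\\
\dot\varphi&=\nu+\epsilon\im(\Lambda_+-\Lambda_-)y+O(\epsilon^2).
\end{aligned}
\end{equation}
Here $e^x$ is taken componentwise, $\tilde Q$ is quadratic and
$\Gamma(0)=\Gamma$. The matrix $C$ has zero diagonal and
$C_{\pm\mp}=\pm\im Z_{\pm\mp}/\nu$. The remainders are $2\pi$-periodic in
$\varphi$, and the estimates hold in $C^1$ on bounded sets.

With $\varphi$ as time, $U=(x,y)$ obeys
$dU/d\varphi=(\epsilon/\nu)F_\epsilon(U)+O(\epsilon^3)$, where $F_\epsilon$ is
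smooth and independent of $\varphi$. We have $F_0(0)=0$ and
$\det DF_0(0)=a_4\ne0$. So $F_\epsilon$ has a zero $U_\epsilon=O(\epsilon)$, and
the second line of \eqref{eq:xy} shows that its $x$-component is $O(\epsilon^2)$.
Consequently
\begin{equation}\label{eq:Jac}
DF_\epsilon(U_\epsilon)=\mathcal J+O(\epsilon^2),\qquad
\mathcal J=\begin{pmatrix}-\epsilon C&G\\-B&-\epsilon\Gamma\end{pmatrix}.
\end{equation}

Let $\mathcal P$ be the period map. The map $(\mathcal P-\mathrm{id})/\epsilon$
tends to $2\pi F_0/\nu$ in $C^1$, and is $O(\epsilon^2)$ at $U_\epsilon$. Hence
$\mathcal P$ has a fixed point within $O(\epsilon^2)$ of $U_\epsilon$. Along its
orbit $x$ and $n$ are $O(1/T)$, so this is the required two-colour state.

\subsection*{Stability}

The variational equation along this orbit has the matrix
$\epsilon\mathcal J/\nu+O(\epsilon^3)$. Its monodromy matrix is therefore
$\exp\{2\pi\epsilon[\mathcal J+O(\epsilon^2)]/\nu\}$, with a real error term. Since
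$B$ is invertible,
\[
\det(\mu-\mathcal J)=\det\left[\mu^2+\epsilon\mu(\Gamma+BCB^{-1})+M\right]
+O(\epsilon^2).
\]
We have $\tr C=0$. Since $(GB)_{\pm\mp}=\re Z_{\pm\mp}$, we also have
$\tr(MBCB^{-1})=\tr(GBC)=\im(Z_{+-}\overline{Z_{-+}})/\nu$. Up to errors
$O(\epsilon^2)$ in its coefficients, the characteristic polynomial of
$\mathcal J+O(\epsilon^2)$ is thus
\[
\mu^4+\epsilon a_1\mu^3+a_2\mu^2+\epsilon a_3\mu+a_4 .
\]
Its third Hurwitz determinant is $\epsilon^2\mathcal H+O(\epsilon^3)$. By the
Routh--Hurwitz theorem, \eqref{eq:RH} places all roots in the open left half plane
for small $\epsilon$. Conversely, if all roots lie in the closed left half plane,
the coefficients and Hurwitz determinants are non-negative. A negative quantity in
\eqref{eq:RH} therefore gives a multiplier outside the unit circle. The centre
manifold is attracting, so (ii) follows.

A one-colour state lies on the centre manifold for small $\epsilon$. It is an
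equilibrium of the $(x,y)$ equations with $x,y=O(\epsilon^2)$, and there is no
angle $\varphi$. Its Jacobian is $\epsilon[\mathcal J+O(\epsilon^2)]$ with $C=0$.
The polynomial is now $\mu^3+\epsilon a_1\mu^2+a_2\mu+\epsilon a_3$, with the same
errors, and (i) follows in the same way.

\subsection*{Persistence}

Optical roots with $\re\lambda\ge0$ are bounded, locally uniformly in the
parameters and in $\tau\ge0$. By Rouch\'e's theorem the spectral hypothesis of
Theorem~\ref{th:crit} is preserved when a state or skeleton varies continuously.

A one-colour state with $a_3\neq0$ has $\mathcal D'(0)\ne0$, so its only zero
eigenvalue is that of the phase shift. It continues to nearby parameters by the
implicit function theorem. A skeleton with $a_4\ne0$ also continues, because
$\det G\ne0$ determines the inversions and $\det B\ne0$ the intensities. The
sufficient conditions for stability are therefore open in the parameters.

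\section{Condition on $\alpha$ and $P$}\label{ap:thr}

We prove Theorem~\ref{th:thr}. At $\tau=0$ we have $\chi=\lambda(\lambda+2k)$, so
the second optical root has real part $2S$.

\subsection*{Sufficiency}

At $S=D=0$ we have $X_1=X_2=P$, $w=P/Y$ and $h=1+P$. Equation~\eqref{eq:quad} has
the simple root $\sigma=\alpha^2w$, at which $\Xi$ equals
\[
\Xi_0=\frac PY\left[\alpha^2(3-4P^2)-Y^2\right].
\]
There $|k|^2=\sigma w$. In the basis $(1,1)$, $(1,-1)$ we find $M=\diag(2P,0)$ and
$\Gamma=\diag(Y,\,Y-P\sigma/|k|^2)=\diag(Y,0)$. So $(a_1,a_2,a_3)=(Y,2P,0)$.

Continue the root to small $S<0<D$. If $\Xi_0>0$, then $a_3$ is small and positive
by \eqref{eq:a3one}. Theorem~\ref{th:crit}(i) and persistence give the claim.

\subsection*{Necessity}

Assume $\alpha^2(3-4P^2)\le Y^2$, so that $\Xi_0\le0$. By Theorem~\ref{th:exact} it
suffices to show that $S\le0$ implies $\Xi<0$.

For $S\le0$ the right side of \eqref{eq:quad} is negative, so
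$\alpha^2\rho^2w<\sigma<\alpha^2w$. Also $w=(1+2S)R/(2+2R)<1/2$, so $2D<\rho<1$.
With $\tilde D=D^2/(1-4D^2)$ we obtain
\[
\alpha^2w-\sigma=\frac{2\sigma|S|+AS^2+\alpha^2D^2}{\sigma-\alpha^2\rho^2w}
>2|S|+\frac{D^2}{w(1-\rho^2)}>2(|S|+\tilde D).
\]
Let $b=1-(1+2N_1)(1+2N_2)=4(|S|-S^2+D^2)$. Then $0<b<1$, $b\le4(|S|+\tilde D)$ and
$4wh=Y-(1-b)/Y$. Since $h>1$,
\[
\Xi<\Xi_0+V-8(|S|+\tilde D),\qquad V=\frac{\alpha^2b}Y+2A(P^2-\Pi).
\]
It remains to prove $V\le8(|S|+\tilde D)$. By \eqref{eq:bal},
\[
\Pi=\frac{(P+|S|)^2-D^2}{1-b},\qquad
\Pi-P^2=\frac{Y|S|+(P^2-\frac14)b}{1-b}.
\]

Suppose $4P^2\ge1$. Then $Y\ge2$ and $\Pi-P^2\ge(P^2-\frac14)b$, so
$V\le\alpha^2(2-4P^2)b/2$. This is non-positive if $4P^2\ge2$. Otherwise
$\alpha^2(2-4P^2)\le\alpha^2(3-4P^2)/2\le Y^2/2<3$. In both cases
$V\le2b\le8(|S|+\tilde D)$.

Suppose $4P^2<1$. Then $\alpha^2/Y<Y/2<1$, so the first term of $V$ is at most
$4(|S|+\tilde D)$. Because $\Pi>0$ and $1-b\le1-4D^2$, we have
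$\Pi\ge(P^2-D^2)/(1-4D^2)$. This says $P^2-\Pi\le(1-4P^2)\tilde D$. Our assumption
gives $A\le4(1+P)/(3-4P^2)$, so $A(1-4P^2)\le4(1+P)/3<2$. The second term of $V$ is
thus at most $4\tilde D$, which completes the proof.

\section{Largest delay for one-colour states}\label{ap:delay}

\begin{lemma}\label{lem:U}
There is a constant $U=U(\alpha)$ such that $\tau|k_1|,\tau|k_2|\le U$ for every
symmetry-broken one-colour state without optical roots of positive real part.
\end{lemma}

\begin{proof}
Let $\tau>0$, $z_0=\tau k=x+iy$, $\delta=\tau D>0$ and $u=\ha\delta$. Then
$\tau k_{1,2}=z_0\mp u$ and $x+\alpha y=-\tau\sigma<0$. In the variable
$z=z_0+\tau\lambda$, the function $\tau^2\chi$ is
\[
F(z)=z^2-u^2-(z_0^2-u^2)e^{-2(z-z_0)},
\]
and it has no zeros with $\re z>x$.

For real $a>x$ consider
$W(\zeta)=e^{-2\zeta}\,\overline{F(a-\bar\zeta)}/F(a+\zeta)$. It is analytic and
bounded for $\re\zeta\ge0$, with modulus one on the imaginary axis. By the
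Phragm\'en--Lindel\"of principle $|W|\le1$. Differentiating $\ln|W|$ normal to the
axis gives $\re(F'/F)\ge-1$ on $\re z=a$.

Now $F'+2F=2g$, where $g=z^2+z-u^2$. So $\re(2g/F)\ge1$ for $\re z>x$, which
implies $g\ne0$ and $|g-F|\le|g|$ there. The first property gives
\begin{equation}\label{eq:c1}
x\ge-\tfrac12+\re\sqrt{u^2+\tfrac14}\ge\delta-\tfrac12 ,
\end{equation}
because $(\re\sqrt\zeta)^2=(|\zeta|+\re\zeta)/2$ is non-decreasing in $\re\zeta$.
The second gives, in the limit $\re z\to x$,
\begin{equation}\label{eq:c2}
|z_0^2-u^2|\le|z^2-u^2|+2|z|\qquad\text{whenever }\re z=x .
\end{equation}

Suppose that $|z_0|+\delta\to\infty$ along a sequence of states with the same
$\alpha$. Divide $z_0$, $\delta$ and $z$ by $|z_0|+\delta$ and pass to a convergent
subsequence. The limit $(x,y,\delta)$ is non-zero and satisfies
$0\le\delta\le x\le-\alpha y$ by \eqref{eq:c1}. Hence $y<0$. By \eqref{eq:c2}, the
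function $Q(\eta)=|(x+i\eta)^2-\ha^2\delta^2|^2$ is minimal at $\eta=y$. But if
$\delta=0$, then $Q(0)<Q(y)$. If $\delta>0$, then
$Q(y)-Q(-y)=-16\alpha\delta^2xy>0$. Both cases are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:delay}]
Take $c_+=27U$ and $\tau>c_+Y/P$. By Theorem~\ref{th:exact} we may assume that no
optical root has positive real part. The lemma then gives
\[
|N_j|\le|k_j|<\frac{P}{27Y},\qquad \sigma Y\le\sqrt A\,|k|Y<\frac{AP}{27}.
\]
It follows that $P/3\le X_j\le3P$. As $h-1$ is the harmonic mean of $X_1$ and
$X_2$, we get $h-1\ge P/3$ and $h\le3Y/2$. Therefore
\[
\Xi\le6\sigma Y-AP<0,\qquad \Upsilon\ge AwY\,(AP/3-9\sigma Y)>0,
\]
and the state is unstable by Theorem~\ref{th:exact}.

For sharpness use the variables $X_j/P$, $\sigma/P$, $P\tau$ and $\lambda/P$. In
these variables $N_j/P$, $w/P$, $k_j/P$, $\chi/P^2$, Eq.~\eqref{eq:quad} divided by
$P^2$, and $a_1$, $a_2/P$, $a_3/P$ all extend continuously to $P=0$. There
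$\Xi_0/P=3\alpha^2-1>0$. The sufficiency argument of Appendix~\ref{ap:thr} thus
applies at $P=0$, $P\tau=0$. It gives scaled intensities and a simple root of
\eqref{eq:quad} for which the conditions of Theorem~\ref{th:crit}(i) hold strictly.
Keeping the scaled intensities fixed, these conditions persist for all sufficiently
small $P$ and $P\tau$.
\end{proof}

\section{Two-colour states at zero delay}\label{ap:zero}

We prove Theorem~\ref{th:zero}. The only optical roots are
$\ha S\pm(\ha^2D^2+\kappa^2e^{-2iC_p})^{1/2}$. They are imaginary and distinct if
and only if $S=0$ and $\ha^2D^2+\kappa^2e^{-2iC_p}=-\Omega^2$ with $\Omega>0$. The
imaginary and real parts of this condition give
\[
2\alpha D^2=\kappa^2\sin2C_p,\qquad
\alpha\Omega^2=\kappa^2(\alpha\sin C_p-\cos C_p)(\alpha\cos C_p+\sin C_p).
\]
A solution with $D>0$ exists exactly when $1<\alpha\tan C_p<\infty$. Then $D=d/2$
and $\Omega=\alpha D/\sqrt{pq}$.

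Put $\zeta=\ha D/(i\Omega)=\sqrt{pq}\,(1-i/\alpha)$. For the colour $\pm$ we have
$k_1=\pm i\Omega(1\mp\zeta)$ and $k_2=\pm i\Omega(1\pm\zeta)$. The identity
$(p-1)(1-q)=pq/\alpha^2$ gives $|\zeta|^2=p+q-1$, hence
$|1\pm\zeta|=\sqrt p\pm\sqrt q$. By \eqref{eq:ratio} the intensities have the form
\eqref{eq:skel} for some total powers $J_\pm$.

The balance \eqref{eq:bal} requires $d<1$ and reads $X_{1,2}=\gamma(s\mp d)/2$. Its
solution is $J_\pm=\gamma(s\mp d/r)/2$. Both powers are positive exactly when
$rd^2-Yd+2Pr>0$. Since $r<1$, this quadratic is negative at $d=1$, and the
condition becomes $d<d_H$.

We evaluate \eqref{eq:a} in the basis $\one$, $\mathbf e=(1,-1)^{\mathsf T}$. From
\eqref{eq:Laurent},
\[
\Lambda_\pm\one=\ha,\quad\Lambda_\pm\mathbf e=\pm\ha\zeta,\quad
H_\pm\one=0,\quad H_\pm\mathbf e=(\pm\zeta\,\mathbf e-\zeta^2\one)/d .
\]
Moreover $B_\pm=\frac12J_\pm[(1\pm dr)\one+(d\pm r)\mathbf e]$,
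$\gamma_{1,2}=\gamma(1\mp d)$ and $\re(\ha\zeta)=2\sqrt{pq}$. With
$\beta=\re\zeta^2=(1-\alpha^{-2})pq$ we find
\[
\frac M\gamma=\begin{pmatrix}s-d^2&2d(qs-p)\\ d(s-1)&2(qs-pd^2)\end{pmatrix},\qquad
\frac\Gamma\gamma=\begin{pmatrix}1&-d+[qs-pd^2-\beta(s-d^2)]/d\\
-d&1+qs-p+\beta(1-s)\end{pmatrix}.
\]
The combination
$M_{11}\Gamma_{22}+M_{22}\Gamma_{11}-M_{12}\Gamma_{21}-M_{21}\Gamma_{12}$ is
independent of $\beta$. It equals $\gamma^2$ times the first line of $a_3$ in
\eqref{eq:a0}. Finally $Z_{\pm\mp}=\ha J_\mp[1-r\zeta\pm d(\zeta-r)]$, so that
\[
-\frac{\im(Z_{+-}\overline{Z_{-+}})}{2\Omega}=2J_+J_-(1-r^2)|\zeta|^2
=\frac{\gamma^2}2(1+\alpha^{-2})(p-q)(qs^2-pd^2).
\]
The coefficients \eqref{eq:a} are therefore those of \eqref{eq:a0}, multiplied by
$\gamma,\gamma,\gamma^2,\gamma^2$ respectively. This does not change the signs in
\eqref{eq:RH}. As $a_4>0$ throughout \eqref{eq:exist}, Theorem~\ref{th:crit}(ii)
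applies.

\section{Two-colour states at finite delay}\label{ap:long}

We prove Theorem~\ref{th:long} by constructing stable skeletons with small $D>0$.

\subsection*{Two critical optical roots}

For $0<\phi<\pi/2$ put
\[
x=\phi\tan\phi,\quad u_\pm=x\pm i\phi,\quad \ell=|1+u_\pm|^2,\quad
\xi=x/\tau,\quad\eta=\phi/\tau .
\]
Assume $\xi<1/2$, and choose $\kappa=\eta/\cos\phi$, $C_p=\pi/2+\alpha x$ and
$N_1=N_2=-\xi$. In the variable $z=\tau(\lambda+\ha\xi)$, Eq.~\eqref{eq:opt} reads
$ze^z=\pm i|u_+|e^x$.

A root with $\re z\ge x$ has $|z|\le|u_+|$. Hence $|\im z|\le\phi$ and
$|\arg z|\le\pi/2-\phi$, with equality only at $z=u_\pm$. But $\im z+\arg z$ must
be an odd multiple of $\pi/2$. So $u_\pm$ are the only such roots, and they are
simple. They give imaginary optical roots with $\tau k=u_\pm$ and $\nu=2\eta$.

These two roots $\lambda_\pm$ depend smoothly on $(S,C_p,D^2)$. Differentiating
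\eqref{eq:opt} gives
\[
\partial_S\re\lambda_\pm=(1+x\pm\alpha\phi)/\ell,\qquad
\partial_{C_p}\re\lambda_\pm=\pm\eta/\ell .
\]
The determinant is $-2\eta(1+x)/\ell^2\ne0$. For small $D>0$ we can therefore keep
both roots imaginary by changing $S$ and $C_p$ by $O(D^2)$. The other roots remain
in the open left half plane.

\subsection*{Intensities}

By \eqref{eq:ratio},
\begin{equation}\label{eq:Bratio}
\frac{B_{2\pm}}{B_{1\pm}}
=1-2D\left[\frac{\xi\pm\alpha\eta}{\kappa^2}+\frac2{1-2\xi}\right]+O(D^2).
\end{equation}
The balance equations are $B_{j+}+B_{j-}=P-N_j$. We keep the first and divide their
difference by $D$. As $D\to0$ this linear system tends to the non-singular system
\begin{equation}\label{eq:b}
b_++b_-=P+\xi,\qquad(\xi+\alpha\eta)b_++(\xi-\alpha\eta)b_-=-\gamma\kappa^2,
\end{equation}
where $\gamma=Y/(1-2\xi)$. Hence $B_{j\pm}\to b_\pm$, with
\[
2\alpha\eta\,b_\pm=(P+\xi)(\alpha\eta\mp\xi)\mp\gamma\kappa^2 .
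\]
We always have $b_->0$. If also $b_+>0$, we obtain symmetry-broken skeletons for
all small $D>0$.

\subsection*{Sign of $a_4$}

From \eqref{eq:Bratio}, $\det B=4\alpha\eta b_+b_-D/\kappa^2+O(D^2)$. Next, the row
$m$ of $G$ is $(g_m+Df_m,\,g_m-Df_m)$, where up to $O(D^2)$
\begin{align*}
g_\pm&=\re\frac{\ha}{1+u_\pm}=\frac{1+x\pm\alpha\phi}\ell,\\
f_\pm&=\re\frac{\tau\ha^2}{u_\pm(1+u_\pm)}
=\frac{(1-\alpha^2)(x+x^2-\phi^2)\pm2\alpha\phi(1+2x)}{\tau\kappa^2\ell}.
\end{align*}
Therefore
\[
\det G=2D(f_+g_--f_-g_+)=\frac{4\alpha\eta D}{\kappa^2\ell^2}
\left[2(1+x)(1+2x)+(\alpha^2-1)(x+x^2-\phi^2)\right]+O(D^3).
\]
Since $x>\phi^2$, we have $0<x+x^2-\phi^2<(1+x)(1+2x)$, and the bracket is
positive. So if $b_+>0$, then $a_4=\det B\det G$ is positive for small $D$ and
tends to zero with $D$.

\subsection*{The other coefficients}

At $D=0$ the matrix $H_\pm$ has the eigenvalues
$\tau\ha u_\pm/[2(1+u_\pm)^2]$ on $(1,1)$ and $\tau\ha/(2u_\pm)$ on $(1,-1)$. By
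\eqref{eq:b}, $\Gamma$ vanishes on $(1,-1)$. The matrix $M$ vanishes there too. Also
$Z_{\pm\mp}=2\ha b_\mp/(1+u_\pm)$. Put $e=\tau\gamma\kappa^2/(P+\xi)>0$. Using
\eqref{eq:b} again, we obtain as $D\to0$
\begin{align*}
a_1&\to\gamma+\tau(P+\xi)\,\frac{2x+e+(2-e)\tau^2\kappa^2}{\ell^2},\\
a_2&\to\frac{2(P+\xi)(1-e)}\ell,\\
a_3&\to\frac{4A\tau(1+x)\,b_+b_-}{\ell^2}.
\end{align*}

\subsection*{Choice of $\phi$}

As $\phi\to0$ we have $b_+\to P/2$. On the other hand, $b_+$ becomes negative
before $\tan\phi$ reaches $\alpha$ or $\xi$ reaches $1/2$. Let $\phi_*$ be its first
zero. There
\[
\gamma\kappa^2=(P+\xi)(\alpha\eta-\xi),\qquad e=\phi_*(\alpha-\tan\phi_*).
\]
Each hypothesis of the theorem implies $e<1$ at $\phi_*$.
\begin{itemize}
\item If $\alpha\le2$, then $e<\phi_*(2-\phi_*)\le1$.
\item Since $\gamma>Y$ and $P+\xi<Y/2$, we have $\kappa<\alpha/2$. So
$e<\tau\alpha\kappa<\tau\alpha^2/2$, which covers $\tau\le2/\alpha^2$.
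\item If $\tau\ge5AY/P$, then $\tau>20\alpha$ and $\xi<\pi\alpha/(2\tau)<1/4$, so
$\gamma<2Y$. Also $\tau\kappa=\phi_*/\cos\phi_*<\pi\sqrt A/2$. Hence
$e<\pi^2AY/(2P\tau)<1$.
\end{itemize}
At $\phi_*$ the limits of $a_1$ and $a_2$ are thus positive, and that of $a_3$ is
zero. Fix $\phi$ slightly below $\phi_*$. Then $b_+>0$, and the limits satisfy
$a_1>0$ and $a_1a_2>a_3>0$. Now choose $D>0$ so small that
$0<a_1^2a_4<a_3(a_1a_2-a_3)$ and these inequalities are retained. This is
\eqref{eq:RH}. Theorem~\ref{th:crit}(ii), persistence and the $\mathbb Z_2$ symmetry
complete the proof.

\end{document}
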